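\documentclass[a4paper]{amsart}

\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\add}{add}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}

\title[Obstructions to higher cluster algebras]{Higher-dimensional tropical cluster dynamics cannot be detropicalized}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For odd $d\geq 3$, we prove that no consistent system of rational exchange relations tropicalizes to the cluster dynamics on triangulations of a $2d$-dimensional cyclic polytope. In the first obstructed case we construct a non-tropical substitute, a rational binary geometry of dimension four.
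\end{abstract}

\maketitle

\section{Introduction}

The cluster algebra of type $A_n$ is modelled both by triangulations of a polygon and by a cluster category. Oppermann and Thomas \cite{OT1} found analogues of the two models in every even dimension. The triangulations of the cyclic polytope $C(m,2d)$, where $m=n+2d+1$, correspond to the cluster tilting objects of a $(d+2)$-angulated category $\mathscr C^d_n$, and bistellar flips correspond to mutations. They raised the question whether the algebra itself has an analogue, with a cluster variable $x_A$ for each $d$-simplex $A$ \cite[Section~1.4]{OT1}.

The evidence in favour is tropical. The number $I_A(L)$ of intersections of $A$ with a lamination $L$ satisfies a tropical exchange relation \cite[Theorem~7.1]{OT1}. For odd $d$, the index of a rigid object obeys a form of tropical coefficient dynamics \cite{OT2}; see also \cite{J}. When $d=1$, both facts are shadows of birational identities.

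The obvious attempt for larger $d$ is to replace $(\max,+)$ by $(+,\times)$. A result of Holm and J{\o}rgensen \cite[Theorem~E]{HJ} shows that this cannot work: the tropical relations have integer initial values which extend to no solution. But this leaves the question open. Laminations account for only some of the integer vectors, and one is free to change the relations on all the others. The purpose of this paper is to show that no such change helps.

Suppose that a flip $T\to T'$ replaces $A$ by $B$. A \emph{lift} of this flip is a relation
\[ x_Ax_B=P, \]
where $P$ is a non-zero rational function in the variables common to $T$ and $T'$, such that
\[ (\trop P)(I(L))=I_A(L)+I_B(L) \quad\text{for every lamination } L. \]
We impose nothing else. The function $P$ may involve the whole triangulation, including its boundary simplices, and need not be positive or respect any symmetry.

\begin{theorem}\label{main}
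Let $d\geq 3$ be odd and $m\geq 2d+3$. There is a cycle of $2d+3$ flips of $C(m,2d)$ with the following property. Travel around it repeatedly, choosing an arbitrary lift at each step. Then:
\begin{enumerate}
\item after no positive number of full turns do the variables return to their initial values;
\item the Laurent phenomenon already fails among the first four clusters.
\end{enumerate}
\end{theorem}

Part (1) excludes a finite cluster structure, even on a finite cover of the flip graph. Part (2) excludes one of infinite type with the Laurent property. The shape $x_Ax_B=P$ is itself forced by either of the two basic properties of cluster algebras, which gives the following consequence.

\begin{corollary}\label{cor}
Let $d\geq3$ be odd and $m\geq 2d+3$. Suppose that elements $x_A$ of a field are given, so that the variables of each triangulation of $C(m,2d)$ freely generate that field over $\mathbb Q$. Suppose that the resulting changes of coordinates are all Laurent, or are all subtraction-free. Then their tropicalizations are not compatible with the numbers $I_A(L)$.
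\end{corollary}

For polynomial exchange relations, neither laminations nor the parity of $d$ are needed.

\begin{theorem}\label{poly}
Let $d\geq 2$ and $m\geq 2d+3$. One cannot assign variables of a cluster algebra \cite{FZ}, or of a generalized cluster algebra \cite{CS}, to the internal $d$-simplices of $C(m,2d)$ in such a way that triangulations become clusters and flips become mutations. This remains so if a fixed set of further variables is added to every cluster.
\end{theorem}

The bounds are sharp: the Ptolemy relations work for $d=1$, and for $m\leq 2d+2$ there are at most two triangulations. Three possibilities are not covered. We do not treat flips which are composites of several mutations involving auxiliary variables, fractional linear exchanges which are neither Laurent nor subtraction-free, or Laurent phenomenon algebras \cite{LP} unrelated to laminations.

Something non-tropical does survive, at least in the first case. Theorem~\ref{binary} realizes the nine triangulations of $C(9,6)$ and their flips as strata of a rational fourfold with dihedral symmetry. It is a binary geometry in the sense of \cite{AHLT,L}, and three additional divisors fill exactly the corners at which our obstruction occurs. We do not know an analogue for larger $d$ or $m$.

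Section~\ref{prelim} fixes conventions. In Section~\ref{cycle} we describe the cycle of flips and the laminations which control it. Section~\ref{monodromy} proves the first part of Theorem~\ref{main}, and Section~\ref{laurent} proves the remaining statements above. The fourfold is constructed in Section~\ref{example}.

\section{Laminations and tropicalization}\label{prelim}

\subsection{Reminders about $C(m,2d)$}

A \emph{$d$-simplex} is a $(d+1)$-subset of $[m]=\{1,\dots,m\}$. It is \emph{internal} if no two of its elements are cyclically consecutive. The other $d$-simplices lie on the boundary and belong to every triangulation. Two disjoint $(d+1)$-subsets of $\mathbb R$ \emph{intertwine} if their elements alternate.

By \cite[Theorems~2.3 and~2.4, Section~4]{OT1}, triangulations of $C(m,2d)$ correspond bijectively to sets of $\binom{m-d-2}{d}$ pairwise non-intertwining internal $d$-simplices. Two triangulations are related by a flip exactly when these sets differ in one element. We identify a triangulation with the set of all its $d$-simplices, internal or not.

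A \emph{lamination} $L$ is a finite family of pairwise non-intertwining $(d+1)$-subsets of $\mathbb R\setminus[m]$, called \emph{leaves}. Leaves may be repeated, just as a rigid object may have repeated summands. We write $I_A(L)$ for the number of leaves which intertwine with $A$, and $I(L)$ for the vector of these numbers.

\subsection{Degrees}

We work over an arbitrary field. For a non-zero Laurent polynomial $P$ and a vector of weights $w$, let $(\trop P)(w)$ be the largest $w$-degree of a monomial of $P$. For a quotient, take the difference of the two degrees. Thus $\trop P$ is a piecewise linear, and in particular Lipschitz, function. Given a free generating set of a field, we call the map $P\mapsto(\trop P)(w)$ the \emph{monomial degree} with weights $w$.

\begin{lemma}\label{degree}
Let $x,z_1,\dots,z_s$ freely generate a field, and let $xx'=P(z_1,\dots,z_s)\neq0$. A monomial degree for $x,z_1,\dots,z_s$ is also a monomial degree for $x',z_1,\dots,z_s$, with $\deg x'=\deg P-\deg x$.
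\end{lemma}

\begin{proof}
Let $F_i$ be polynomials in $z_1,\dots,z_s$. The terms of $\sum F_i\,{x'}^i=\sum F_iP^ix^{-i}$ involve different powers of $x$. Hence the degree of the sum is $\max_i(\deg F_i+i\deg x')$.
\end{proof}

\section{A cycle of flips}\label{cycle}

Throughout, we put
\[ r=d+1,\qquad N=2d+3=2r+1, \]
and assume that $d\geq2$ and $m\geq N$.

\subsection{The triangulations}

Identify $[N]$ with $\Z/N$. The internal $d$-simplices of $C(N,2d)$ are
\[ A_j=\{2j,2j+2,\dots,2j+2d\}\qquad (j\in\Z/N). \]
For $0\leq i\leq r$, one obtains $A_{j+i}$ from $A_j$ by lowering the first $i$ listed entries by one. In particular $A_{j+r}=A_j-1$, and $A_j$ intertwines with $A_k$ exactly when $k=j\pm r$.

The $A_j$ are also internal in $C(m,2d)$. Let $R$ be the set of internal $d$-simplices of $C(m,2d)$ which contain $1$ and have largest element at least $N$. Then $|R|=\binom{m-d-2}{d}-(d+1)$. No element of $R$ intertwines with another one, or with a subset of $[N]$. Hence there is a triangulation $T_j$ whose internal simplices are
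\[ R\cup\{A_j,\dots,A_{j+d}\}, \]
and $T_j\to T_{j+1}$ is a flip replacing $A_j$ by $A_{j+r}$. This is the cycle of Theorem~\ref{main}. We call the elements of $R$ and the boundary simplices \emph{frozen}.

Let $\pi\colon[m]\to[N]$ be given by $\pi(a)=\min(a,N)$. If $A$ is frozen, then either $\pi$ is not injective on $A$, or $\pi(A)$ is a boundary simplex of $C(N,2d)$. Indeed, if $A\in R$ then $\pi(A)$ contains $1$ and $N$, and otherwise $A$ contains two cyclically consecutive elements.

\subsection{The laminations}

Now let $d\geq3$ be odd. For a sequence $h=(h_j)$, its \emph{$j$-th window} is $(h_{j+1},\dots,h_{j+d})$, and we put
\[ y_j(h)=h_{j+1}-h_{j+2}+\dots+h_{j+d}. \]
For $k\in\Z/N$, let $g_k$ be the $N$-periodic sequence whose entries in positions $k,\dots,k+2r$ are
\[ 0,\ \underbrace{-1,\dots,-1}_{d},\ 0,\ \underbrace{1,\dots,1}_{r}. \]
If $h=\sum_k\mu_kg_k$, then
\begin{equation}\label{mu}
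h_j+h_{j+r}=\mu_{j+r}+\mu_{j-r},\qquad h_j+h_{j+r}-y_j(h)=\mu_j.
\end{equation}
The first identity is immediate. For the second, the left-hand sides for $j$ and $j+1$ add up to $h_j+h_{j+r+1}$, which is $\mu_j+\mu_{j+1}$ by the first identity. Since $N$ is odd, this determines them.

Let $\LL$ be the set of sums $\sum\mu_kg_k$ with non-negative integers $\mu_k$ such that $\mu_k\mu_{k+r}=0$ for all $k$. By \eqref{mu}, every $h\in\LL$ satisfies
\begin{equation}\label{rec}
h_j+h_{j+r}=\max(0,y_j(h)).
\end{equation}
This is the tropical relation of \cite{OT1} without its boundary terms. We regard a periodic sequence $h$ as a function on simplices, with value $h_j$ on $A_j$ and value $0$ on frozen simplices.

\begin{lemma}\label{realize}
There is a lamination $L_0$, with $w=I(L_0)$, such that the following holds. For every $h\in\LL$ and every sufficiently large integer $M$, some lamination $L$ satisfies $I(L)=Mw+2h$ on all simplices of all the $T_j$.
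\end{lemma}

\begin{proof}
We use only leaves contained in $\{\frac12,\frac32,\dots,N-\frac12\}$. For these, $I_A$ depends only on $\pi(A)$, and vanishes if $\pi$ is not injective on $A$. So we may assume that $m=N$, and work on the circle $\mathbb R/N\Z$.

The leaves with no two adjacent points are the $\ell_j=A_j-\frac12$, and $\ell_j$ intertwines only with $\ell_{j\pm r}$. The remaining leaves intertwine with no leaf. Let $L_0$ contain each of these remaining leaves once.

Extend $I$ linearly to formal combinations of leaves. For an internal simplex $A=\{a_0,\dots,a_d\}$, put
\[ \square_A=\sum_{\varepsilon\in\{\pm1\}^{d+1}}\varepsilon_0\cdots\varepsilon_d\,
\bigl\{a_0+\tfrac{\varepsilon_0}{2},\dots,a_d+\tfrac{\varepsilon_d}{2}\bigr\}. \]
A leaf intertwines with a simplex $A'$ exactly when it has one point in each arc cut out by $A'$. If some $a_i$ is not in $A'$, then changing $\varepsilon_i$ does not affect this condition, so $I_{A'}(\square_A)=0$. If $A'=A$, only the two constant sign vectors contribute. As $d+1$ is even, $I_A(\square_A)=2$.

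It follows that $\sum_jh_j\square_{A_j}$ has intersection vector $2h$. The leaf $\ell_j$ occurs in $\square_{A_{j+i}}$ for $0\leq i\leq r$, with sign $(-1)^i$, and in no other term. By \eqref{mu}, its total coefficient is $\mu_j$. Adding $ML_0$ makes all the other coefficients non-negative, and the result is a lamination.
\end{proof}

\subsection{Leading terms}\label{leading}

Choose lifts along the cycle, and write them as
\[ x_jx_{j+r}=P_j\qquad(j\geq0). \]
Here $P_j$ is a rational function of $x_{j+1},\dots,x_{j+d}$ and the frozen variables. Neither $x_j$ nor $P_j$ is assumed to be periodic in $j$.

The \emph{leading term} of a polynomial is the sum of its monomials of largest $w$-degree, where $w$ is as in Lemma~\ref{realize}. We extend this multiplicatively to rational functions. Let $\overline P_j$ be the leading term of $P_j$. View it as a function of $x_{j+1},\dots,x_{j+d}$ over the field $F$ of rational functions in the frozen variables, and let $f_j\colon\Z^d\to\Z$ be its tropicalization in these $d$ variables.

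For $\eta\in\Z^d$, extended by zero on the frozen simplices, and for $M$ sufficiently large, we have
\begin{equation}\label{tangent}
(\trop P_j)(Mw+2\eta)=M(w_{A_j}+w_{A_{j+r}})+2f_j(\eta).
\end{equation}
Lemma~\ref{realize} and \eqref{rec} therefore give
\begin{equation}\label{forced}
f_j(h_{j+1},\dots,h_{j+d})=\max(0,y_j(h))\qquad\text{for all } h\in\LL.
\end{equation}

\section{Monodromy}\label{monodromy}

We continue to assume that $d\geq3$ is odd.

\begin{proposition}\label{noreturn}
Let $f_j\colon\Z^d\to\Z$, for $j\geq0$, be Lipschitz functions satisfying \eqref{forced}. For every $t\geq1$, the recurrence
\begin{equation}\label{frec}
\zeta_j+\zeta_{j+r}=f_j(\zeta_{j+1},\dots,\zeta_{j+d})
\end{equation}
has an integer solution with $(\zeta_{tN},\dots,\zeta_{tN+d})\neq(\zeta_0,\dots,\zeta_d)$.
\end{proposition}

The point is that $f_j$ sees only $d$ of the $d+1$ coordinates. A sequence outside $\LL$ can therefore look like an element of $\LL$ at each step separately. We find such a sequence near the cone spanned by $g_1,\dots,g_{d-1}$. Three maximal cones of $\LL$ meet there, and leave a corner uncovered. The two walls between them do not commute, so one expects a further wall in that corner, as in the theory of scattering diagrams \cite{KS,GHKK}. No flip of the cycle can supply it.

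Let $V$ be the lattice spanned by $g_1,\dots,g_{d-1}$, and put $z=g_1+\dots+g_{d-1}$. In positions $0,\dots,2r$, the elements of $V$ are exactly the integer sequences
\begin{equation}\label{V}
(s,\ a_1,\dots,a_{d-1},\ -s,-s,\ -a_1,\dots,-a_{d-1},\ s,s),\qquad s=a_1-a_2+\dots-a_{d-1}.
\end{equation}
Indeed, each of $g_1,\dots,g_{d-1}$ has this form, the ranks agree, and by \eqref{mu} the coefficients $\mu_k$ of an integer sequence are integers.

\begin{lemma}\label{windows}
Let $j$ be congruent modulo $N$ to one of $-2,-1,\dots,r+1$, and let $\eta\in\Z^d$. For all sufficiently large integers $c$, adding $\eta$ to the $j$-th window of $cz$ gives the $j$-th window of an element of $\LL$.
\end{lemma}

\begin{proof}
By \eqref{V}, the $j$-th windows of the elements of $V$ are exactly the integer vectors killed by the linear form $\lambda_j$ in the table below. The next two columns give sequences on which $\lambda_j$ takes the values $1$ and $-1$. The last column, computed from \eqref{mu}, is for later use.
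\[
\begin{array}{c|c|c|c|c}
j&\lambda_j(h)&\lambda_j=1&\lambda_j=-1&y_j(z)\\ \hline
-2&h_0-h_{-1}&g_r&g_0&1\\
-1&y_{-1}(h)&g_d&g_{-1}&0\\
0&y_0(h)&g_r&g_0&0\\
1,\dots,d-1&h_r-h_d&g_0&g_d&-1\\
d&y_d(h)&g_{-1}&g_d&0\\
r&y_r(h)&g_0&g_r&0\\
r+1&h_{2r}-h_{2r-1}&g_d&g_{-1}&1
\end{array}
\]
Thus $\eta$ is the $j$-th window of $bg_k+v$, for some $b\geq0$, some $k\in\{-1,0,d,r\}$ and some $v\in V$. None of these four indices differs by $\pm r$ from one of $1,\dots,d-1$. So $cz+v+bg_k$ lies in $\LL$ for large $c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{noreturn}]
Let $\zeta$ be the solution of \eqref{frec} whose initial values are those of $cz$ plus $(0,\dots,0,1)$, and put $\xi=\zeta-cz$. The sequence $cz$ is a solution and the $f_j$ are Lipschitz. Hence $\xi_0,\dots,\xi_{tN+d}$ are bounded independently of $c$.

Take $c$ large. By Lemma~\ref{windows} and \eqref{forced}, $\zeta$ satisfies \eqref{rec} at every step $j<tN$ covered by that lemma. Using the last column of the table, we obtain
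\begin{equation}\label{lin}
\xi_j+\xi_{j+r}=\begin{cases}
\max(0,y_j(\xi))&\text{if } j\equiv-1,0,d,r,\\
0&\text{if } j\equiv1,\dots,d-1,\\
y_j(\xi)&\text{if } j\equiv-2,r+1.
\end{cases}
\end{equation}
By \eqref{mu}, these equations still hold after adding an element of $V$ to $\xi$.

Define the \emph{position} after $i$ turns to be $(y_{iN-1}(\xi),y_{iN}(\xi))$. It too is unchanged by adding an element of $V$. The initial position is $(0,1)$. We claim that if the position is $(q,1)$ with $q\leq0$, then one turn later it is $(q-1,1)$. The position after $t$ turns is then $(-t,1)$, which proves the proposition.

To check the claim, number the turn in question from $0$ to $N$. By \eqref{V}, we may add an element of $V$ so that $(\xi_0,\dots,\xi_d)=(q,0,\dots,0,1)$. The steps $j=0,\dots,r+1$ of \eqref{lin} give
\[ \xi_r=1-q,\quad \xi_{r+1}=\dots=\xi_{r+d-1}=0,\quad \xi_{N-2}=-q,\quad \xi_{N-1}=-1,\quad \xi_N=q-1. \]
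Hence
\begin{equation}\label{diff}
\xi_{N-1}-\xi_{N-2}=q-1,\qquad \xi_N-\xi_{N-1}=q.
\end{equation}
Both differences vanish on $V$, so \eqref{diff} does not depend on our normalization.

Let $(q',p')$ be the new position. This time, normalize so that $(\xi_N,\dots,\xi_{N+d})=(q',0,\dots,0,p')$. The steps $j=N-1$ and $j=N-2$ of \eqref{lin} give
\[ \xi_{N-1}=\max(0,q')-p',\qquad \xi_{N-2}=\xi_{N-1}-q'. \]
Comparing with \eqref{diff}, we find first that $q'=q-1<0$, and then that $q'+p'=q$. So $p'=1$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Suppose that $x_{tN+i}=x_i$ for $0\leq i\leq d$, and let $\zeta$ be as in Proposition~\ref{noreturn}. Consider the monomial degree for the initial cluster with weights $Mw+2(\zeta_0,\dots,\zeta_d)$, where $M$ is large. By Lemma~\ref{degree}, \eqref{tangent} and induction, $\deg x_j=Mw_{A_j}+2\zeta_j$ for all $j\leq tN+d$. Hence $\zeta_{tN+i}=\zeta_i$ for $0\leq i\leq d$, a contradiction.
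\end{proof}

\begin{example}
Let $d=3$, so that $g_0=(0,-1,-1,-1,0,1,1,1,1)$. Consider
\[ (\zeta_0,\dots,\zeta_9)=(2,1,-1,-1,-1,-1,1,2,1,1). \]
It satisfies \eqref{rec} for $j=0,\dots,5$. Its windows at these steps are those of
\[ 2g_1+g_4,\quad g_1,\quad g_2,\quad 2g_2+g_8,\quad g_1+g_2,\quad g_2+g_8, \]
all of which lie in $\LL$. So any functions $f_j$ satisfying \eqref{forced} produce this sequence from its first four terms. However, $\zeta_9\neq\zeta_0$.
\end{example}

\section{Laurent and polynomial exchange relations}\label{laurent}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Suppose that all the variables of the first four clusters are Laurent polynomials in each of these clusters. Then $P_0,P_1,P_2$ are Laurent polynomials. We first determine their leading terms.

Let $e\in\Z^d$ be an exponent of $\overline P_j$, viewed over the field $F$ of Section~\ref{leading}. For $1\leq i\leq d$, let $W_i=(1,\dots,1,0,-1,\dots,-1)$, with the zero in position $i$. The $j$-th windows of $g_{j+i}$ and $g_{j+i+r+1}$ are $W_i$ and $-W_i$, and $y_j$ vanishes on both. By \eqref{forced}, $e$ is orthogonal to every $W_i$. Taking differences of consecutive $W_i$, we see that $e=b(1,-1,\dots,1)$ for an integer $b$.

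The $j$-th windows of $g_j$ and $g_{j+r}$ are $-(1,\dots,1)$ and $(1,\dots,1)$. By \eqref{forced} again, the smallest value of $b$ is $0$ and the largest is $1$. Thus
\[ \overline P_j=\alpha_j+\beta_j\,x_{j+1}x_{j+2}^{-1}x_{j+3}\cdots x_{j+d-1}^{-1}x_{j+d}\qquad\text{with }\alpha_j,\beta_j\in F^\times. \]

Let $\bar x_j$ be the leading term of $x_j$, computed in the initial cluster. Then $\bar x_j\bar x_{j+r}=\overline P_j(\bar x_{j+1},\dots,\bar x_{j+d})$ whenever the right-hand side is non-zero. The element $\overline P_0$ is prime in $F[x_0^{\pm1},\dots,x_d^{\pm1}]$, and we compute orders of vanishing along it.

First, $\bar x_r=\overline P_0/x_0$ has order $1$. It occurs in the non-constant term of $\overline P_1$ with exponent $1$, so $\bar x_{r+1}$ has order $0$. In the non-constant term of $\overline P_2$, the exponent of $\bar x_r$ is $-1$, so $\bar x_{r+2}$ has order $-1$. Hence $\bar x_{r+2}$ is not a Laurent polynomial in the initial cluster, and neither is $x_{r+2}$.
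\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Assume that the tropicalizations are compatible with laminations, and consider a flip of our cycle, replacing $A=A_j$ by $B=A_{j+r}$. The two clusters generate the same field, so $x_B=(ax_A+b)/(cx_A+e)$, where $a,b,c,e$ are polynomials in the other variables. We claim that
\[ x_B=P/x_A\qquad\text{or}\qquad x_B=Px_A+Q, \]
with $P$ and $Q$ independent of $x_A$.

In the Laurent case, $x_B=Px_A^{\pm1}+Q$. If the exponent is $-1$, then $x_A=P/(x_B-Q)$, and this is Laurent only if $Q=0$. In the subtraction-free case, generic positive values of the other variables give a fractional linear bijection of $(0,\infty)$. Such a bijection permutes $0$ and $\infty$, so $ac=be=0$. This proves the claim.

The tropicalization of $Px_A+Q$ is non-decreasing in the weight of $x_A$. But $g_{j+r+1}$ and $g_{j+r}$ have the same $j$-th window, while their entries in positions $j$ and $j+r$ are $(0,1)$ and $(1,0)$ respectively. By Lemma~\ref{realize}, this rules out the second form. So every flip of the cycle is given by a lift, and the variables return after one turn. This contradicts Theorem~\ref{main}(1).
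\end{proof}

\begin{proof}[Proof of Theorem~\ref{poly}]
Here $d\geq2$ may be even. Adjoin to the ground field all variables which are not mutated along the cycle. We obtain elements $x_j$, indexed by $j\in\Z/N$, such that any $d+1$ consecutive ones are algebraically independent and
\[ x_jx_{j+r}=P_j(x_{j+1},\dots,x_{j+d}). \]
Each $P_j$ is a polynomial divisible by none of its variables. This is the only property of cluster algebras that we use.

Let $\delta_i$ be the monomial degree for $x_i,\dots,x_{i+d}$ which gives weight $-1$ to $x_i$ and weight $0$ to the rest. By Lemma~\ref{degree}, it is a monomial degree for every cluster of the cycle. A polynomial not divisible by $x_i$ has degree $0$ for these weights. Mutating forwards and backwards, we therefore find
\[ \delta_i(x_j)=0\ \text{ for } 0<|j-i|\leq d,\qquad \delta_i(x_{i\pm r})=1. \]

Consider the relation $x_{2r}x_d=P_{-1}(x_0,\dots,x_{d-1})$. For $\delta_r$, the left side has degree $1$, and the arguments on the right have weights $(1,0,\dots,0)$. So $P_{-1}$ involves $x_0$. For $\delta_{r+1}$, the left side has degree $0$, because $d\geq2$, and the weights are $(1,1,0,\dots,0)$. So $P_{-1}$ does not involve $x_0$, a contradiction.
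\end{proof}

\section{An example in $\mathscr C^3_2$}\label{example}

Type $A$ has a second non-tropical incarnation, given by $u$-equations. For a finite graph $G$, take a complex coordinate for each vertex. Let $X(G)$ be the variety defined by
\[ z+\prod_{z'\text{ adjacent to }z}z'=1\qquad\text{for every vertex } z. \]
For a set $S$ of vertices, let $X_S\subseteq X(G)$ be the locus where the coordinates in $S$ vanish. If $z=0$, then all neighbours of $z$ equal $1$. Thus $X_S$ is empty unless $S$ is independent. In that case $X_S\cong X(G_S)$, where $G_S$ is obtained by deleting $S$ and its neighbours.

One calls $X(G)$ a \emph{binary geometry} if, for every independent set $S$, including the empty one, $X_S$ is non-empty and irreducible of codimension $|S|$ \cite{AHLT,L}. For example, a single edge gives a line, and the $5$-cycle gives an irreducible surface containing $\mathcal M_{0,5}$ \cite[Section~1]{L}.

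Let $u_k$, for $k\in\Z/9$, correspond to the internal simplex $\{k,k+2,k+4,k+6\}$ of $C(9,6)$. The intertwining graph is the $9$-cycle. We add three vertices $v_k$, with $k$ read modulo $3$. Join them to each other, and join $v_k$ to $u_k$, $u_{k+3}$ and $u_{k+6}$. Call the resulting graph $G$. Its equations are
\begin{align}
u_k+v_k\,u_{k-1}u_{k+1}&=1,\tag{$U_k$}\\
v_k+v_{k-1}v_{k+1}\,u_ku_{k+3}u_{k+6}&=1.\tag{$V_k$}
\end{align}
They are invariant under the dihedral group of the $9$-gon. The first family is the Lyness recurrence with $3$-periodic coefficients, which is known to be integrable \cite{CGM}.

\begin{theorem}\label{binary}
The variety $X=X(G)$ is a rational binary geometry of dimension four. In particular, the nine triangulations of $C(9,6)$ are zero-dimensional strata of $X$, and their flips are one-dimensional strata.
\end{theorem}

\begin{proof}
We begin with the small strata. For $S=\{v_k\}$, the graph $G_S$ consists of three disjoint edges. For $S=\{u_0,u_2\}$ or $\{u_0,u_3\}$ it is a $5$-cycle, and for $S=\{u_0,u_4\}$ it consists of two disjoint edges. By symmetry, $X_S$ is non-empty and irreducible of dimension $4-|S|$ for every independent $S$ other than $\emptyset$ and the sets $\{u_k\}$.

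\medskip
\noindent\emph{The open stratum.}
Let $X^\circ\subset X$ be the locus where no coordinate vanishes. It contains the point
\begin{equation}\label{point}
(u_0,\dots,u_8)=\bigl(\tfrac35,\tfrac23,\tfrac23,\tfrac35,\tfrac34,\tfrac12,\tfrac45,\tfrac12,\tfrac34\bigr),\qquad (v_0,v_1,v_2)=\bigl(\tfrac45,\tfrac56,\tfrac56\bigr).
\end{equation}
Write $(a,b,\alpha,\beta,\gamma)=(u_3,u_4,v_0,v_1,v_2)$, and put $\bar a=1-a$ and $\bar b=1-b$. The equations $(U_k)$ give
\[ u_2=\frac{\bar a}{\alpha b},\quad u_1=\frac{\alpha b-\bar a}{\alpha\gamma ab},\quad u_0=\frac{1-u_1}{\beta u_2},\quad
u_5=\frac{\bar b}{\beta a},\quad u_6=\frac{\beta a-\bar b}{\beta\gamma ab},\quad u_7=\frac{1-u_6}{\alpha u_5}. \]
Substituting, we find that $\beta\gamma ab\bar a\,(v_0+v_1v_2u_0u_3u_6-1)$ equals
\[ H=\gamma ab\,(\alpha\beta-\alpha\bar b-\beta\bar a)-(\alpha b-\bar a)(\beta a-\bar b). \]
The reflection $k\mapsto 7-k$ exchanges $(a,\alpha)$ with $(b,\beta)$, so it fixes $H$. It also exchanges $(V_0)$ with $(V_1)$.

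Consequently, for any sequence $(u_k)_{k\in\Z}$ of non-zero elements satisfying all the $(U_k)$, with non-zero $3$-periodic $v_k$, we have
\[ (V_0)\iff H=0\iff(V_1). \]
Shifting indices, $(V_k)$ is equivalent to $(V_{k+1})$ for every $k$. If these equations hold, then comparing $(V_k)$ with $(V_{k+3})$ gives $u_{k+9}=u_k$.

Now treat $a,b,\alpha,\beta$ as indeterminates. Define $\gamma$ by $H=0$, and define all the $u_k$ by the recurrence $(U_k)$. These are non-zero rational functions, since they specialize to \eqref{point}. By the previous paragraph, they define a rational map $\mathbb A^4\dashrightarrow X$. Conversely, on $X^\circ$ both $\alpha b-\bar a$ and $\beta a-\bar b$ are non-zero, so $H=0$ determines $\gamma$. Hence $X^\circ$ is isomorphic to a non-empty open subset of $\mathbb A^4$.

Let $Y$ be the closure of $X^\circ$. Using $(V_2)$ to compute $u_8$, we see that the parametrization is regular at $(a,b,\alpha,\beta)=(\frac23,\frac23,1,1)$. There $\gamma=\frac34$ and $u_0=u_7=0$. Call this point $p\in Y$.

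\medskip
\noindent\emph{The divisor $u_0=0$.}
On it we have $u_1=u_8=v_0=1$. Let $D$ be the part on which no other coordinate vanishes. On $D$, the values $u_3,u_4,v_1$ determine in turn
\[ u_2=\frac{1-u_3}{u_4},\quad v_2=\frac{1-u_2}{u_3},\quad u_5=\frac{1-u_4}{v_1u_3},\quad u_6=\frac{1-u_5}{v_2u_4},\quad u_7=\frac{1-u_6}{u_5}. \]
So $D$ is a closed subvariety of an open subset of $\mathbb A^3$.

By Krull's principal ideal theorem, $Y\cap\{u_0=0\}$ has a three-dimensional component $Z$ through $p$. The complement of $D$ in $X_{\{u_0\}}$ has dimension two. Therefore $D$ has dimension three, so it is open in $\mathbb A^3$, and $Z$ is its closure.

By Krull's theorem again, if $Z$ meets one of the irreducible surfaces $X_{\{u_0,z\}}$, then $Z$ contains it. This happens for $z=u_7$. Two of these surfaces meet whenever the corresponding vertices are non-adjacent. The graph $G_{\{u_0\}}$ has eight vertices, each of degree at most three, so its complement is connected. Hence $Z$ contains all these surfaces, and $X_{\{u_0\}}=Z$ is an irreducible threefold contained in $Y$.

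\medskip
\noindent\emph{Conclusion.}
By symmetry, $Y$ contains every $X_{\{u_k\}}$. It therefore meets each irreducible threefold $X_{\{v_k\}}$, and so contains it. Thus $X=Y$ is irreducible and rational of dimension four.
\end{proof}

The new coordinates lie exactly where Section~\ref{monodromy} located the obstruction. The simplices $A_1$ and $A_2$ correspond to $u_2$ and $u_4$. They can be completed to a triangulation in three ways, using consecutive members of $u_7,u_0,u_6,u_8$. The coordinate $v_0$ closes this path to a pentagon.

\begin{remark}
Many binary geometries come from two-term silting complexes over finite dimensional algebras \cite{AFPST}. This one does not. Suppose that an algebra with four simple modules had indecomposable two-term presilting complexes $E_j$ which are compatible exactly when the $A_j$ do not intertwine. By \cite{AIR}, there is an exchange triangle with end terms $E_0$ and $E_4$ and middle term $E\in\add(E_1\oplus E_2\oplus E_3)$.

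The complexes $E_6$ and $E_7$ are compatible with both end terms, hence with $E$. But each of $E_1,E_2,E_3$ is incompatible with one of them. So $E=0$ and $E_4\cong E_0[\pm1]$. In the same way $E_5\cong E_0[\pm1]$. At most one of these two shifts is a two-term complex, so $E_4\cong E_5$, which is absurd.
\end{remark}

\begin{remark}
On the locus fixed by rotation, the equations of $X$ become $1-u=u^2v$ and $1-v=u^3v^2$. These are the Nahm equations of the Kanade--Russell sums modulo $9$; see \cite{M}. For the pentagon one obtains $1-u=u^2$, the Nahm equation of the Rogers--Ramanujan sums. We have no conceptual explanation for this parallel.
\end{remark}

\begin{thebibliography}{AFPST}

\bibitem[AIR]{AIR} T.~Adachi, O.~Iyama and I.~Reiten, \emph{$\tau$-tilting theory}, Compos. Math. \textbf{150} (2014).

\bibitem[AFPST]{AFPST} N.~Arkani-Hamed, H.~Frost, P.-G.~Plamondon, G.~Salvatori and H.~Thomas, \emph{Configuration spaces of finite representation type algebras}, arXiv:2512.24870.

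\bibitem[AHLT]{AHLT} N.~Arkani-Hamed, S.~He, T.~Lam and H.~Thomas, \emph{Binary geometries, generalized particles and strings, and cluster algebras}, arXiv:1912.11764.

\bibitem[CS]{CS} L.~Chekhov and M.~Shapiro, \emph{Teichm\"uller spaces of Riemann surfaces with orbifold points of arbitrary order and cluster variables}, Int. Math. Res. Not. (2014).

\bibitem[CGM]{CGM} A.~Cima, A.~Gasull and V.~Ma\~nosa, \emph{Integrability and non-integrability of periodic non-autonomous Lyness recurrences}, arXiv:1012.4925.

\bibitem[FZ]{FZ} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. \textbf{15} (2002).

\bibitem[GHKK]{GHKK} M.~Gross, P.~Hacking, S.~Keel and M.~Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. \textbf{31} (2018).

\bibitem[HJ]{HJ} T.~Holm and P.~J{\o}rgensen, \emph{Higher tropical friezes}, arXiv:2612.39921.

\bibitem[J]{J} P.~J{\o}rgensen, \emph{Tropical friezes and the index in higher homological algebra}, Math. Proc. Cambridge Philos. Soc. \textbf{171} (2021).

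\bibitem[KS]{KS} M.~Kontsevich and Y.~Soibelman, \emph{Affine structures and non-Archimedean analytic spaces}, in: The unity of mathematics, Progr. Math. \textbf{244} (2006).

\bibitem[L]{L} T.~Lam, \emph{Moduli spaces in positive geometry}, arXiv:2405.17332.

\bibitem[LP]{LP} T.~Lam and P.~Pylyavskyy, \emph{Laurent phenomenon algebras}, Camb. J. Math. \textbf{4} (2016).

\bibitem[M]{M} Y.~Mizuno, \emph{Remarks on Nahm sums for symmetrizable matrices}, Ramanujan J. \textbf{66} (2025).

\bibitem[OT1]{OT1} S.~Oppermann and H.~Thomas, \emph{Higher-dimensional cluster combinatorics and representation theory}, J. Eur. Math. Soc. \textbf{14} (2012); arXiv:1001.5437.

\bibitem[OT2]{OT2} S.~Oppermann and H.~Thomas, \emph{Tropical coefficient dynamics for higher-dimensional cluster categories}, arXiv preprint (2023).

\end{thebibliography}

\end{document}
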